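# Sharp Type-II blow-up rates for locally convex curves under anisotropic and area-preserving curvature flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Wang proved that for $0<\alpha\le1$, every finite-time singularity of the anisotropic area-preserving $\kappa_\sigma^\alpha$-flow of a locally convex curve is of Type II, provided the length stays bounded below. Under the same hypotheses we determine the blow-up rate for $1/2<\alpha\le1$, give two-sided bounds at $\alpha=1/2$, and show that for $\alpha<1/2$ the Type-I rate is exceeded by a power. No symmetry is assumed. In particular, the Angenent–Velázquez log-log law holds for every locally convex closed curve shortening flow that does not shrink to a point.

## 1. Introduction

Let $X(\cdot,t)$, $0\le t<T<\infty$, be a smooth family of closed plane curves with curvature $\kappa>0$ and rotation index $N$, parametrized by the tangent angle $\theta\in\mathbb R/2N\pi\mathbb Z$. Suppose the inward normal speed is
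$$V=\kappa_\sigma^\alpha-\lambda(t),\qquad \kappa_\sigma=\varphi(\theta)\kappa,\qquad 0<\alpha\le1,$$
where $\varphi$ is smooth and positive. We assume:

**(H)** The function $\lambda$ is nonnegative and bounded, the length is bounded away from zero, and the curvature is unbounded as $t\uparrow T$.

The generalized anisotropic Gage flow is the case where $\varphi=\sigma+\sigma''$ and $\lambda$ is the arclength mean of $\kappa_\sigma^\alpha$. There Jensen's inequality gives $\lambda\le(\int\varphi\,d\theta/\mathrm{Length})^\alpha$, so the bound on $\lambda$ follows from the length bound. The length bound is automatic if the signed area is nonzero. The unforced flows, $\lambda\equiv0$, are also included.

Put
$$H(t)=(T-t)\max_\theta\kappa_\sigma^{1+\alpha},\qquad \mathcal L=\log\frac1{T-t}.$$

### Previous results

Ye and Wang [11, Theorem 1.1] proved $\limsup H=\infty$ for the anisotropic Gage flow under (H), without a rate. They also gave open sets of initial curves satisfying (H). Their theorem extends a Type-II result of Anada, Ishiwata and Ushijima for highly symmetric curves; see the account in [11].

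The finer results I know concern the unforced isotropic equation and special data.

- For $\alpha=1$, after Angenent's work [4], Angenent and Velázquez [5] proved $H\sim\log\mathcal L$ for a class of symmetric curves. Anada and Ishiwata [1] studied this rate for the associated boundary value problem.
- For $\alpha<1$, Lin, Poon and Tsai [8] singled out the Type-II rate as an open problem. Poon [9] obtained upper and lower bounds under a symmetry condition, but they do not match.
- Anada, Ishiwata and Ushijima [2] obtained upper estimates for $1/2<\alpha<1$ and for $\alpha=1/2$ under additional assumptions. In their setting, upper bounds of the kind in (b) and (c) below should be credited to them.

### The result

**Theorem.** *Assume (H). Then $X(\cdot,t)$ converges uniformly to a Lipschitz map $X_T$. Call a maximal interval $[a,b]$, $a<b$, on which $X_T$ is constant a collapsed interval. At least one exists, and each has length $k\pi$ for an integer $k\ge1$. The arc $a-\frac\pi2\le\theta\le b+\frac\pi2$, magnified by $(T-t)^{-1/(1+\alpha)}$ about $X_T(a)$, converges to a line of multiplicity $k+1$.*

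*Moreover, there are $c,C>0$ such that the following hold as $t\uparrow T$.*

**(a)** *If $\alpha=1$, then*
$$\varphi_-\le\liminf\frac{H}{\log\mathcal L}\le\limsup\frac H{\log\mathcal L}\le\varphi_+ .$$
*Here, with $\varphi_j=\varphi(a+j\pi)$ and the outer maxima taken over collapsed intervals,*
$$\varphi_+=\max_{[a,b]}\max_{0\le j\le k}\varphi_j,\qquad \varphi_-=\max_{[a,b]}\max\Big\{\min_{1\le j\le k}\varphi_j,\ \min_{0\le j<k}\varphi_j\Big\}.$$
*Thus the limit exists if $\varphi$ is $\pi$-periodic, or if every collapsed interval has $k=1$. For $\varphi\equiv1$,*
$$\kappa_{\max}(t)\sim\sqrt{\frac{\log\log\frac1{T-t}}{T-t}} .$$

**(b)** *If $\frac12<\alpha<1$, then $c\,\mathcal L^{\frac{1-\alpha}{2\alpha-1}}\le H\le C\,\mathcal L^{\frac{1-\alpha}{2\alpha-1}}$.*

**(c)** *If $\alpha=\frac12$, then $e^{c\sqrt{\mathcal L}}\le H\le e^{C\sqrt{\mathcal L}}$.*

**(d)** *If $0<\alpha<\frac12$, then $H\ge(T-t)^{-c}$.*

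This replaces the conclusion $\limsup H=\infty$ of [11] by rates valid at all late times, with no added hypothesis. To my knowledge, (a) is new in this generality even for curve shortening flow, and the lower bounds in (b)–(d) are new even for symmetric unforced flows. The exponent in (d) is not determined, and no upper bound is claimed there.

### Method

We show that the curve near a singular point is a chain of $k+1$ nearly flat sheets joined by $k$ long thin caps. Barriers on the sheets bound the cap lengths from below, and an integral inequality bounds them from above.

Several ideas have earlier sources. Lemma 1 is modelled on the interior estimates of [6] and [7]. Lemma 2 quantifies the integrability obstruction used in [11]. Travelling barriers and comparison with cosines come from [4, 5]. Section 7 adapts Tso's quotient [10]. Apart from the maximum principle, the only outside result used is the Sturm theorem [3].

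## 2. Preliminaries

Constants $c,C>0$ may depend on the solution, and $f\asymp g$ means $cg\le f\le Cg$. Estimates are asserted for *late* times, that is, for $t$ close to $T$. Reflecting the plane and reversing orientation replaces $\theta$ by $-\theta$ and preserves (H). We call this *reflection*.

Set $\beta=1/\alpha$ and $p=1+\beta$. Let $n=2/(\beta-1)$ if $\alpha<1$, and $n=4$ if $\alpha=1$. For $\alpha<1$,
$$n-\beta=p\,\frac{2\alpha-1}{1-\alpha}.\tag{1}$$
Let $\mathbf t(\theta)$ and $\mathbf n(\theta)$ be the unit tangent and inward normal, and put $v=\kappa_\sigma^\alpha$. At fixed $\theta$,
$$X_t=(v-\lambda)\mathbf n-v_\theta\mathbf t,\qquad v_t=A(v_{\theta\theta}+v-\lambda),\qquad A=\alpha v^p/\varphi .\tag{2}$$
Since $v_{\min}'\ge-Cv_{\min}^p$, we have $v\ge c$.

We work with the parallel curves $\Gamma=X-\mu\mathbf n$, where $\mu(t)=\int_t^T\lambda\le C(T-t)$. Their support function $h=-\Gamma\cdot\mathbf n$ and radius of curvature $\rho$ satisfy
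$$h_t=-v,\qquad \rho=h_{\theta\theta}+h=\varphi v^{-\beta}+\mu\le C .\tag{3}$$
As $h$ decreases and $\int h=\int\rho>0$, it is bounded in $L^1$, hence in $C^2$ by (3). So $h\downarrow h_T$ in $C^1$. It follows that $\Gamma=-h\mathbf n+h_\theta\mathbf t$ and $X$ converge uniformly to a Lipschitz map $X_T$.

We have $X_T'=\rho_T\mathbf t$, where $\rho_T=h_T''+h_T\ge0$, and $\rho_T\not\equiv0$ by the length bound. Collapsed intervals are the maximal intervals on which $\rho_T=0$ almost everywhere.

Introduce rescaled variables
$$r=\big((1+\alpha)(T-t)\big)^{\frac1{1+\alpha}},\qquad\tau=-\log r,\qquad u=h/r,\qquad U=r^\alpha v .$$
Then $dt=r^{1+\alpha}d\tau$, $u_\tau=u-U$, $\mu/r\to0$, and $H=U_{\max}^p/(1+\alpha)$.

**Lemma 1.** *Let $L\ge1$, let $\tau_1$ be late, and let $\tau_2\ge\tau_1+1$. Suppose that for every $\tau\in[\tau_1,\tau_2]$ the values of $\Gamma\cdot\mathbf t(\vartheta)$ on the arc $|\theta-\vartheta|\le\pi/4$ include $[x_0-2Lr,x_0+2Lr]$. Then at time $\tau_2$, at the point of this arc where $\Gamma\cdot\mathbf t(\vartheta)=x_0$,*
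$$U\le C\big(L^{-n}+e^{-\alpha(\tau_2-\tau_1)/2}\big).$$

*Proof.* Let $\psi=\cos(\theta-\vartheta)-\frac12$ and $f=v/\psi$. By (2),
$$f_t\le A(f_{\theta\theta}+2\psi'f_\theta/\psi-f).$$
The coordinate $x=X\cdot\mathbf t(\vartheta)$ has $x_\theta=\varphi v^{-\beta}\cos(\theta-\vartheta)$. The terms in $v_\theta$ cancel in $x_t-Ax_{\theta\theta}$, so $|x_t-Ax_{\theta\theta}|+|Ax_\theta|\le Cv$.

Regard $F=r^\alpha f$ as a function of $\tau$ and $\xi=(x-x_0)/(Lr)\in[-1,1]$. Then
$$F_\tau\le CL^{-2}F^{1-\beta}(F_{\xi\xi})_++CL^{-1}F|F_\xi|-\xi F_\xi-\alpha F-cF^{p+1}.$$
Put $\zeta=1-\xi^2$ and $M(\tau)=\max\zeta^nF$. At a maximum point, $\xi F_\xi\ge0$, $|F_\xi|\le CF/\zeta$ and $F_{\xi\xi}\le CF/\zeta^2$. Applying Young's inequality to the first-order term gives
$$\frac{M'}{M}\le \frac{CF^{1-\beta}}{(L\zeta)^{2}}-\alpha-cF^p=C(L^nM)^{-2/n}F^{1-\beta+2/n}-\alpha-cF^p .$$
The exponent $1-\beta+2/n$ is $0$ or $\frac12$. Hence $M'\le-\frac\alpha2M-cM^{p+1}$ whenever $M\ge C_0L^{-n}$, for a large $C_0$. Integrate this inequality, and note that the point in the statement has $|\xi|\le\mu/r\le\frac12$. ∎

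If $\vartheta$ lies in no collapsed interval, then $\rho_T$ has positive integral on both $[\vartheta-\frac\pi4,\vartheta]$ and $[\vartheta,\vartheta+\frac\pi4]$. So Lemma 1 applies near $\vartheta$ with arbitrarily large $L$. Therefore
$$U\to0\ \text{ uniformly on compact sets disjoint from the collapsed intervals.}\tag{4}$$
On the other hand, $v_{\max}'\le Cv_{\max}^{p+1}$ and $v$ is unbounded, so $U_{\max}\ge c$. Hence a collapsed interval exists.

## 3. Sheets and caps

Through Section 6, fix a collapsed interval $[a,b]\subset\mathbb R$ and take $X_T(a)$ as the origin. Then $h_T=0$ on $[a,b]$. Since $h_T''+h_T\ge0$,
$$h>h_T\ge0\quad\text{on }[a-\pi,b+\pi].$$

**Lemma 2.** *All angles in this lemma lie in $[a-\pi,b+\pi]$.*

(i) *If $\theta_1<\theta_0<\theta_2\le\theta_1+\pi$ and $\Lambda=\sin(\theta_2-\theta_0)/\sin(\theta_0-\theta_1)$, then*
$$\int_{\theta_0}^{\theta_2}\sin(\theta_2-\theta)\,u^{-\beta}d\theta\le C\big(u(\theta_2)+\Lambda u(\theta_1)\big).$$

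(ii) *If $\omega=|\theta_2-\theta_1|\le\omega_0<\pi$, $u(\theta_1)\le m$, $u(\theta_2)\le M$ and $4m\le M$, then*
$$\omega^2\int_{m/M}^{1/2}x^{-\beta}dx\le C(\omega_0)M^p .$$

*Proof.* Solving $h_{\theta\theta}+h=\rho>0$ from $\theta_0$ in both directions gives, at every time,
$$\frac{\sin(\theta_2-\theta_1)}{\sin(\theta_0-\theta_1)}h(\theta_0)+\int_{\theta_0}^{\theta_2}\sin(\theta_2-\theta)\rho\,d\theta\le h(\theta_2)+\Lambda h(\theta_1).\tag{5}$$
Drop the first term and average over $[t,T)$. The right side decreases in time. Since $\int_t^Tv\le h(\cdot,t)$, Jensen's inequality shows that the mean of $\rho$ is at least $\varphi((T-t)/h)^\beta\ge cru^{-\beta}$. This proves (i).

For (ii), assume $\theta_1<\theta_2$ by reflection. Dropping the integral in (5) gives $u(\theta_1+\omega x)\le C(m+Mx)$ for $0\le x\le1$. Now apply (i) with $\theta_0=\theta_1+\omega m/M$, for which $\Lambda\le CM/m$. ∎

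**Sheets.** For $\vartheta\in[a,b]$, use the frame $(\mathbf t(\vartheta),\mathbf n(\vartheta))$. The arc $|\theta-\vartheta|\le\frac\pi2$ of $\Gamma/r$ is the graph of a convex function $y_\vartheta(x,\tau)$ on $[-u(\vartheta-\frac\pi2),u(\vartheta+\frac\pi2)]$. We call it the *sheet* $\vartheta$. It satisfies
$$y_\vartheta(x)=\sup_{|\omega|<\pi/2}\frac{x\sin\omega-u(\vartheta+\omega)}{\cos\omega},\qquad y_\vartheta(0)<0.\tag{6}$$
We use two elementary facts.

**(F1)** If a sheet satisfies $|y-\sigma x|\le m$ on $[0,R]$ or on $[-R,0]$, then at the midpoint $|y_x-\sigma|\le4m/R$ and $u\le xy_x-y\le3m$.

**(F2)** If a convex set of minimal width $W$ contains a segment of length at least $4W$ and slope in $[-1,1]$, then its vertical chords have length at most $2W$.

**Caps.** Suppose $\vartheta-\pi$ and $\vartheta$ lie in $[a,b]$. Their sheets meet at a *tip*, of angle $\vartheta-\frac\pi2$. In the frame of the sheet $\vartheta-\pi$ they bound the convex *cap*
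$$\Omega=\{0\le x\le\ell,\ y_{\vartheta-\pi}(x)\le y\le-y_\vartheta(-x)\},\qquad \ell=u(\vartheta-\tfrac\pi2).$$

**Chord regions.** In the frame of the sheet $b$, the arc $X_T([b,b+\frac\pi2])$ is the graph of a convex function $Y(z)\ge0$ with $Y(0)=0$. Put
$$S(z)=Y(z)/z,\qquad\Delta(z)=zS'(z)=Y'(z)-S(z),$$
using right derivatives. Maximality of $[a,b]$ gives $S(z)\to0$ as $z\downarrow0$. By (3), $Y''\ge c$. Hence
$$cz\le\Delta(z)\le2S(2z).\tag{7}$$
For small fixed $z>0$, the *chord region* is
$$\Omega=\{0\le x\le R,\ y_b(x)\le y\le S(z)x\},\qquad R=z/r.$$

Define a decreasing function on $[2,\infty)$ by
$$\Phi(D)=\begin{cases}D^{-\beta},&\alpha>\frac12,\\ D^{-2}\log D,&\alpha=\frac12,\\ D^{-n},&\alpha<\frac12.\end{cases}$$

**Lemma 3.** *A cap with $\ell\ge2$ has minimal width $W\le C(\Phi(\ell)+r^\alpha)$. A chord region with $R\ge2$ has minimal width $W\le C(\Phi(R)+r^\alpha+R\Delta(z))$.*

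*Proof.* The unrescaled regions $r\Omega$ are convex, contain the origin, and decrease in time. Each is bounded by fixed lines and by an arc of $\Gamma$, whose angles form an interval $J(t)$. So the area decreases at the rate $\int_J v\rho\,d\theta=\int_J(\varphi v^{1-\beta}+\mu v)\,d\theta$.

Let $D$ be the diameter of $\Omega$ at time $t$. If $\theta\in J(t')$ with $t'\ge t$, then $\int_{t'}^Tv\le h(\theta,t')\le rD$. Consequently
$$|\Omega|=\mathcal A+r^{-2}\int_t^T\!\!\int_{J}\varphi v^{1-\beta}d\theta\,dt'+O(r^\alpha D).\tag{8}$$
Here $r^2\mathcal A$ is the limiting area. It is zero for a cap, while $\mathcal A\le R^2\Delta(z)$ for a chord region.

Let $\theta_*$ be the direction of a thinnest strip containing $\Omega$, and put $e(\theta)=W/D+|\sin(\theta-\theta_*)|$. By convexity and nesting, $\int_J\rho e\,d\theta\le CrW$ at all later times. Since $v^{1-\beta}\le C\rho^{1-\alpha}$, Hölder's inequality gives
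$$\int_Jv^{1-\beta}d\theta\le C(rW)^{1-\alpha}I^\alpha,\qquad I=\int_0^1(W/D+x)^{1-\beta}dx .$$
Also $|\Omega|\ge DW/2$. Thus either $W\le C(\mathcal A/D+r^\alpha)$ or $W\le CD^{-\beta}I$.

We have $I\le C$ for $\beta<2$, $I=\log(1+D/W)$ for $\beta=2$, and $I\le C(W/D)^{2-\beta}$ for $\beta>2$. In each case the second alternative gives $W\le C\Phi(D)$. Finally, $D\ge\ell$ for a cap and $D\ge R$ for a chord region. ∎

**Proposition 4.** *We have $b-a=k\pi$ for an integer $k\ge1$. For $\vartheta_j=a+j\pi$, $0\le j\le k$, the domain of the sheet $\vartheta_j$ exhausts $\mathbb R$, and $y_{\vartheta_j}\to0$ in $C^1_{\rm loc}$.*

*Proof.* Call $\vartheta\in[a,b]$ *flat* if $u(\theta(\tau),\tau)\to0$ for some $\theta(\tau)\to\vartheta$. In that case Lemma 2(ii) and $\beta\ge1$ show that $u\to\infty$ locally uniformly on $0<|\theta-\vartheta|<\pi$. Hence distinct flat angles are at least $\pi$ apart. By (6) and convexity, the sheet at a flat angle converges as stated.

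The angle $b$ is flat. Indeed, at each time apply Lemma 3 with $z=Rr$ and $R$ fixed. This gives $\limsup W\le C\Phi(R)$. Apply (F2) and (F1), and let $R\to\infty$. By reflection, $a$ is flat too.

Suppose $\vartheta$ is flat and $\vartheta-\pi\ge a$. The cap between these two sheets has $\ell\to\infty$, so $W\to0$. It contains $(0,0)$ and a point $(1,o(1))$. By (F2) and (F1), $\vartheta-\pi$ is flat.

Starting from $b$, we reach a flat angle $b-k\pi\in[a,a+\pi)$. It must equal $a$. ∎

This proves the structural part of the Theorem. In particular, there are only finitely many collapsed intervals.

Write $y_j=y_{\vartheta_j}$ and $q_j=\partial_xy_j$. For $1\le j\le k$, let $\Omega_j$ be the cap between sheets $j-1$ and $j$, and let $\ell_j$ be its length. Then $\ell_j\to\infty$ and $r\ell_j\downarrow0$. Put
$$w_j(x)=-y_{j-1}(x)-y_j(-x),\qquad W_j=\max_{[0,\ell_j]} w_j,\qquad\delta_j=w_j'(0)=q_j(0)-q_{j-1}(0).$$
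The function $w_j$ is concave, with $w_j(0)>0$ and $w_j(\ell_j)=0$. So $|\Omega_j|\asymp\ell_jW_j$.

The cap lies between its tangent lines at $x=0$, so $|y|\le o(1)(1+x)$ on it. By convexity, for each $\eta>0$ the slopes of both its sides tend to zero uniformly on $[0,(1-\eta)\ell_j]$.

Let $\sigma_j=o(1)$ be the slope of the segment from the origin to the tip. Then $|y-\sigma_jx|\le W_j$ on the cap. By (F1),
$$u\le3W_j,\quad|q-\sigma_j|\le4W_j/\ell_j\quad\text{at the two boundary points with }x=\ell_j/2.\tag{9}$$

**Lemma 5.** *We have $cU_{\max}^{-\beta}\le W_j\le C\Phi(\ell_j)$. If $\alpha\ge\frac12$, then $W_j\asymp\Phi(\ell_j)$. If $\alpha=1$, then $2|\Omega_j|\to c_j:=\int_{\vartheta_{j-1}}^{\vartheta_j}\varphi\,d\theta$.*

*Proof.* Within angle $\pi/4$ of the tip, $\partial_\theta(y-\sigma_jx)\ge c\rho/r\ge cU_{\max}^{-\beta}$. This gives the first inequality.

Lemma 3 and (F2) give $W_j\le C(\Phi(\ell_j)+r^\alpha)$, while $\rho\le C$ gives $W_j\ge cr\ell_j^2$. For every $\varepsilon>0$ and all large $R$,
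$$r^\alpha\le\varepsilon rR^2+C_\varepsilon\Phi(R).\tag{10}$$
This is clear for $\alpha=1$. For $\alpha<1$ it follows from $r^\alpha=(rR^2)^\alpha(R^{-n})^{1-\alpha}$ and $R^{-n}\le C\Phi(R)$. Absorbing the term $r^\alpha$ gives $W_j\le C\Phi(\ell_j)$.

Let $\theta'<\theta_2$ be the angles of the two points in (9), and put $\theta_1=\max(\theta',\theta_2-\pi)$. Then $\theta_1-\theta'\le8W_j/\ell_j$. On the cap, $|u_\theta|\le|\Gamma|/r\le2\ell_j$. Hence $u(\theta_1)\le CW_j$, and $u(\theta_2-x)\le3(1+\ell_jx)$ for $0\le x\le1$. Lemma 2(i), with $\theta_0$ the midpoint, gives
$$W_j\ge c\int_0^1x(1+\ell_jx)^{-\beta}dx .$$
This is at least $c\Phi(\ell_j)$ when $\beta\le2$.

The last assertion follows from (8), because $J\to[\vartheta_{j-1},\vartheta_j]$, $rD\to0$ and $r^2=2(T-t)$. ∎

To treat the two outer half-sheets like the others, put $\ell_0=\ell_{k+1}=z_*/r$. Here $z_*>0$ is fixed so small that $|q_0|\le1$ on $[-\ell_0,0]$ and $|q_k|\le1$ on $[0,\ell_{k+1}]$ at late times. Note that $\ell_0/\ell_j\to\infty$ for $1\le j\le k$. Define
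$$I_j^\eta=[-(1-\eta)\ell_j,\ (1-\eta)\ell_{j+1}],\qquad 0\le j\le k.$$
For large $L$, let $\tau(L)$ be the first time after which all $\ell_j$ remain at least $L$. Put $\tau^*(L)=\tau(L)+2n\beta\log L$.

**Lemma 6.** *Fix $\eta\in(0,1)$. On sheet $j$ over $I_j^\eta$, we have $U\le C$ at late times. For large $L$ and $\tau\ge\tau^*(L)$, we have there*
$$U\le C_\eta L^{-n},\qquad0<\partial_xq_j\le C_\eta L^{-n\beta}.$$

*Proof.* The unrescaled intervals $rI_j^\eta$ decrease in time. After $\tau(L)$, the $\eta L/2$-neighbourhood of $I_j^\eta$ lies in $I_j^{\eta/2}$, where $|q_j|\le1$. Apply Lemma 1 with $\eta L/4$ in place of $L$. Finally, $\partial_xq_j\le CU^\beta$ by (3). ∎

Each sheet satisfies
$$y_\tau=y-xq+P,\qquad P=U\sqrt{1+q^2}=B_j\big(q,\tfrac\mu r q_x\big)\,q_x^\alpha,\tag{11}$$
where, by (3),
$$B_j(q,\nu)=\sqrt{1+q^2}\,\Big(\frac{\varphi(\vartheta_j+\arctan q)}{(1+q^2)^{3/2}-\nu}\Big)^{\alpha}.$$
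This function is smooth near $(0,0)$, and $B_j(0,0)=\varphi_j^\alpha$.

## 4. Proof of (d)

Let $\alpha<\frac12$. Lemma 2(ii), applied with $4M$, has the following consequence:
$$u(\theta_1)\le m\le M,\quad u(\theta_2)\le M,\quad|\theta_1-\theta_2|\le\tfrac{3\pi}4\quad\Longrightarrow\quad|\theta_1-\theta_2|\le CMm^{1/n}.\tag{12}$$

At the points (9) of cap $j$ we have $u\le C\ell_j^{-n}$. Apply (12) to one of them and to the tip of the adjacent cap. This gives $1\le C\ell_{j\pm1}/\ell_j$. So $\ell_1,\dots,\ell_k$ are all comparable to $\ell:=\ell_k$.

Next apply (12) to two points (9) lying on the same sheet. This gives
$$|\sigma_{j+1}-\sigma_j|\le C\ell^{-n-1}.\tag{13}$$

Let $R=K\ell$ and $z=Rr$, with $K$ to be chosen. By (7), $rR^2\le CR\Delta(z)$. So Lemma 3, (10), (F2) and (F1) give a point of sheet $k$ at which
$$u\le m_+:=C_0\big(R^{-n}+R\Delta(z)\big),\qquad|q_k-S(z)|\le Cm_+/R .$$
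The constants do not depend on $K$.

Applying (12) to this point and the tip of cap $k$ gives $m_+\ge c\ell^{-n}$. Fix $K$ so large that $C_0K^{-n}\le c/2$. Then
$$\ell^{-n-1}\le C\Delta(z),\qquad m_+\le C\ell\Delta(z).\tag{14}$$
Now apply (12) to the point (9) on sheet $k$ and the point just found, with $m=C\ell^{-n}$ and $M=m+m_+$. It gives $|S(z)-\sigma_k|\le C\Delta(z)$.

Let $\tilde S$ and $\tilde\Delta$ be the reflected quantities at the end $a$, and take $K$ large enough for both ends. Then also $|\tilde S(z)+\sigma_1|\le C\tilde\Delta(z)$. Adding, and using (13) and (14),
$$S(z)+\tilde S(z)\le C\big(\Delta(z)+\tilde\Delta(z)\big)=Cz\,(S+\tilde S)'(z).$$
Since $z=Kr\ell$ decreases continuously to zero, this holds for all small $z$. Integration gives $S(z)\le Cz^c$.

By (7) and (14), $\ell^{-n-1}\le C(r\ell)^c$. Thus $\ell$ grows at least like a positive power of $1/r$. Lemma 5 gives $U_{\max}\ge c\ell^{n\alpha}$, which proves (d). ∎

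## 5. Lower bounds for the cap lengths

From now on $\alpha\ge\frac12$. Put
$$\Theta(L)=\Phi(L)/L,\qquad E=L^{1-n\beta}.$$
Thus $E=L^{-n-1}$ if $\alpha<1$, and $E=L^{-3}$ if $\alpha=1$. As $L\to\infty$, we have $E=o(\Theta(L))$ by (1), and $\Theta(KL)/\Theta(L)\to K^{-p}$ for fixed $K$.

**Lemma 7.** *The following hold uniformly for times after $\tau^*(L)$, as $L\to\infty$.*

(i) $0<w_j(0)\le CL^{-n}$.

(ii) *If $|\tau_2-\tau_1|\le1$, then $|q_j(0,\tau_2)-q_j(0,\tau_1)|\le CE$. For all $\tau_2\ge\tau_1$, we have $q_0(0,\tau_2)\ge q_0(0,\tau_1)-CE$.*

(iii) *$\delta_j=2|\Omega_j|\ell_j^{-2}+o(\Theta(L))$, and $|\Omega_j|\ell_j^{-2}\asymp\Theta(\ell_j)$. For $\alpha=1$ this reads $\delta_j=c_j\ell_j^{-2}+o(L^{-2})$.*

*Proof.* Consider a fixed unrescaled abscissa. By Lemma 6, while it stays in $rI_j^{1/2}$, the height of the sheet above it changes after time $\tau_1$ by at most $CL^{-n}r(\tau_1)$. The unrescaled height above $0$ tends to zero, which gives (i).

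It also follows that the slope of the chord over $[-Lr(\tau_1)/8,0]$ changes by at most $CL^{-n-1}\le CE$. This holds up to time $\tau_1+1$ on every sheet, and for all later times on sheet $0$. Up to time $\tau_1+1$, the chord slope is within $CE$ of $q_j(0)$, by Lemma 6. It is always at most $q_j(0)$, by convexity. This proves (ii).

Since $w_j(x)\le w_j(0)+\delta_jx$, we have $\delta_j\ge2|\Omega_j|\ell_j^{-2}-CE$. For the converse, fix $\eta$ small and $K$ large. Lemma 6 gives
$$w_j(x)\ge(\delta_j-C_\eta KE)x\qquad\text{for }0\le x\le\min\{(1-\eta)\ell_j,KL\}.$$
According to which number is the minimum, $\delta_j-C_\eta KE$ is at most $2|\Omega_j|((1-\eta)\ell_j)^{-2}$ or at most $W_j/(KL)\le C\Theta(L)/K$. By Lemma 5, $|\Omega_j|\ell_j^{-2}\asymp\Theta(\ell_j)\le\Theta(L)$. As $\eta$ and $K$ are arbitrary, (iii) follows. ∎

The next lemma says that a sheet rotates so as to close the shorter of its two caps.

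**Lemma 8.** *Fix $0<\eta\le\frac1{100}$ and $K\ge1$. Let $L$ be large, $L\le R\le KL$ and $1\le j\le k$. Suppose that $\ell_j\le R$ and $\ell_{j+1}\ge(1+10\eta)R$ throughout $[\tau_1,\tau_2]\subset[\tau^*(L),\infty)$. Then*
$$q_j(0,\tau_2)\le q_j(0,\tau_1)+CE-f_j(R)(\tau_2-\tau_1),$$
*where*
$$f_j(R)=cE\quad(\alpha<1),\qquad f_j(R)=\exp\Big(-\frac{(1+4\eta)R^2}{2\varphi_j}\Big)\quad(\alpha=1).$$
*The constants may depend on $\eta$ and $K$.*

*Proof.* Write $q=q_j$ and $\gamma_\pm=(1\pm\eta)\varphi_j^\alpha$. Differentiate (11). There is $\varepsilon>0$ such that, wherever $|q|\le3\varepsilon$ and $q_x\le\varepsilon$,
$$q_\tau\le\gamma\,(q_x^\alpha)_x-(x-1)q_x\qquad\text{with }\gamma=\gamma(x,\tau)\in[\gamma_-,\gamma_+].\tag{15}$$

*The barrier.* By Lemma 6, we can choose $g=CL^{-n}$ with $q_x<g^\beta$ on $I_j^\eta$. Put $x_0=\eta R$ and solve
$$G(-R)=g,\qquad\gamma_\pm G'=(x-x_0)G^\beta\quad\text{for }\pm(x-x_0)\ge0 .$$
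The solution is positive and $C^1$. It decreases until $x_0$ and then increases, returning to the value $g$ at
$$x_1=x_0+\sqrt{\gamma_+/\gamma_-}\,(R+x_0)\le(1+4\eta)R .$$
In particular $x_1\in I_j^\eta$. The minimum of $G$ is determined by
$$\int_{G(x_0)}^g s^{-\beta}ds=\frac{(1+\eta)^2R^2}{2\gamma_-}.$$
So $G(x_0)\ge cL^{-n}$ if $\alpha<1$, and $G(x_0)=g\,e^{-(1+\eta)^2R^2/2\gamma_-}$ if $\alpha=1$. In both cases $f:=\frac12x_0G(x_0)^\beta\ge f_j(R)$ for large $L$. Define
$$\bar q(x,\tau)=q(x_1,\tau_1)+E+\int_{-R}^xG^\beta-f(\tau-\tau_1).$$
On $[-R,x_1]$ we have $\bar q=q(0,\tau_1)+O(E)-f(\tau-\tau_1)$.

*The comparison.* We claim that $q<\bar q$ on $(-\ell_j,x_1]$ as long as $f(\tau-\tau_1)\le2\varepsilon$. This holds at $\tau_1$, because $q$ increases in $x$. At the left end $q\to-\infty$. A first contact cannot occur at $x_1$, where $q_x<g^\beta=\bar q_x$.

At an interior first contact we would have $|q|\le3\varepsilon$, $q_x=G^\beta\le\varepsilon$, $(q_x^\alpha)_x\le G'$ and $q_\tau\ge-f$. But (15) then gives
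$$q_\tau\le(x-x_0)G^\beta-(x-1)G^\beta=-(x_0-1)G^\beta<-f .$$
This proves the claim.

Since $\bar q(0,\tau)>q(0,\tau)=o(1)$, the quantity $f(\tau-\tau_1)$ never reaches $2\varepsilon$. Evaluating at $(0,\tau_2)$ finishes the proof. ∎

We now apply a discrete maximum principle along the chain of caps.

**Lemma 9.** *Fix $\eta$ and $K$ as in Lemma 8, and let $L$ be large. Let $R_0,\dots,R_k\in[L,KL]$, $d_1,\dots,d_k>0$ and $\epsilon\ge\Theta(L)/K$. Suppose that for $1\le j\le k$ and $\tau\ge\tau^*=\tau^*(L)$,*
$$\delta_j\ge d_j-\epsilon\ \Rightarrow\ \ell_j\le R_j,\qquad\delta_j\le d_j+\epsilon\ \Rightarrow\ \ell_j\ge(1+10\eta)R_{j-1}.\tag{16}$$
*Put $f=\min_{1\le j\le k}f_j(R_j)$. Then $\sum_j(\delta_j-d_j)\le\epsilon$ for all $\tau\ge\tau^*+C\Theta(L)/f$.*

*Proof.* Let $Z_0=0$ and
$$Z_j=\sum_{i\le j}(\delta_i-d_i)=q_j(0)-q_0(0)-\sum_{i\le j}d_i .$$
By Lemma 7, $Z_j(\tau^*)\le C_1\Theta(L)$. We show that every $Z_j$ stays below
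$$\Psi(\tau)=\epsilon+\big(C_1\Theta(L)-f(\tau-\tau^*)\big)_+ .$$

Otherwise, let $\tau_2$ be the first time at which some $Z_j$ equals $\Psi$. Then $j\ge1$. Let $\tau_1\in[\tau^*,\tau_2)$ be the last time with $Z_j=\Psi-\epsilon$. On $[\tau_1,\tau_2]$ we have $Z_j\ge Z_i-\epsilon$ for every $i$. Hence $\delta_j\ge d_j-\epsilon$, and $\delta_{j+1}\le d_{j+1}+\epsilon$ if $j<k$.

By (16), Lemma 8 applies with $R=R_j$. For $j=k$, its condition on $\ell_{k+1}$ holds because $\ell_{k+1}/\ell_k\to\infty$. Together with Lemma 7(ii), it gives
$$Z_j(\tau_2)\le\Psi(\tau_1)-\epsilon+CE-f(\tau_2-\tau_1)<\Psi(\tau_2),$$
since $E=o(\epsilon)$. This is a contradiction. ∎

**Proposition 10.** *For $1\le j\le k$,*
$$\ell_j\ge\begin{cases}c\sqrt{\log\tau},&\alpha=1,\\ c\,\tau^{1/(n-\beta)},&\frac12<\alpha<1,\\ e^{c\sqrt\tau},&\alpha=\frac12.\end{cases}$$
*For $\alpha=1$, moreover,*
$$\liminf_{\tau\to\infty}\ \max_{1\le j\le k}\frac{\ell_j^2}{2\log\tau}\ge\max\Big\{\min_{1\le j\le k}\varphi_j,\ \min_{0\le j<k}\varphi_j\Big\}.$$

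*Proof.* Take $\eta=\frac1{100}$, $R_j=K_0K_1^jL$, $d_j=\Theta(K_1^{-1/2}R_j)$ and $\epsilon=d_k/4$. If $K_1$ is large, Lemma 7(iii) shows, for large $L$, that $\ell_j>R_j$ implies $\delta_j<d_j/2$, and that $\ell_j<2R_{j-1}$ implies $\delta_j>2d_j$. So (16) holds.

After the time given by Lemma 9, Lemma 7(iii) yields
$$c\sum_j\Theta(\ell_j)\le\big((k+1)K_0^{-p}+o(1)\big)\Theta(L).$$
For $K_0$ large, this forces every $\ell_j\ge2L$. Therefore
$$\tau(2L)-\tau(L)\le C\log L+C\Theta(L)/f\le\begin{cases}CL^n\Phi(L),&\alpha<1,\\ e^{CL^2},&\alpha=1.\end{cases}$$
Summing over dyadic $L$ bounds $\tau(L)$ by $e^{CL^2}$, $CL^{n-\beta}$ and $C\log^2L$ in the three cases. This is the first assertion.

Now let $\alpha=1$, and fix a small $\eta$. Given a large time $\bar\tau$, define $R_0,\dots,R_k$ by
$$R_j=(1+12\eta)R_{j-1},\qquad(1+4\eta)R_k^2=2\Big(\min_{1\le j\le k}\varphi_j\Big)\log\bar\tau .$$
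Take $L=c\sqrt{\log\bar\tau}$, with $c$ so small that $L\le R_0$ and $\tau^*(L)\le\bar\tau/2$. Put $d_j=c_j((1+11\eta)R_{j-1})^{-2}$.

By Lemma 7(iii), (16) holds with $\epsilon$ a small fixed multiple of $L^{-2}$. Also $f\ge1/\bar\tau$, so $\Theta(L)/f=o(\bar\tau)$. By Lemma 9, some $j$ has $\delta_j(\bar\tau)\le d_j+\epsilon$, and hence $\ell_j(\bar\tau)\ge R_0$. Let $\eta\to0$, and use reflection for the other minimum. ∎

## 6. Upper bounds for the cap lengths

**Proposition 11.** *Let $1\le j\le k$. Then $\ell_j\le C\tau^{1/(n-\beta)}$ if $\frac12<\alpha<1$, and $\ell_j\le e^{C\sqrt\tau}$ if $\alpha=\frac12$. If $\alpha=1$, then*
$$\limsup_{\tau\to\infty}\frac{\ell_j^2}{2\log\tau}\le\max(\varphi_{j-1},\varphi_j).$$

*Proof.* Write $w=w_j$ and $\mathcal K=-w_{xx}>0$. Fix $\eta\in(0,\frac12]$. By (11) and Lemma 6, at late times
$$w_\tau\ge w-xw_x-\gamma\mathcal K^\alpha\qquad\text{on }[0,(1-\eta)\ell_j],$$
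for a constant $\gamma$. If $\alpha=1$, we may take $\gamma=(1+\eta)\max(\varphi_{j-1},\varphi_j)$.

Suppose $\ell_j\ge L$. Let $\Xi$ be smooth and nonincreasing on $[0,R]$, where $R=(1-\eta)L$, with $\Xi(R)=0$. Put $\chi=-\Xi'$ and $m(\tau)=\int_0^Rw\chi\,dx$. Since $(w-xw_x)_x=x\mathcal K$ and $w(0)>0$, integration by parts gives
$$m'\ge\int_0^R\big(x\,\Xi\,\mathcal K-\gamma\chi\mathcal K^\alpha\big)dx.\tag{17}$$

*Case $\alpha<1$.* Take $\eta=\frac12$ and $\Xi=\zeta(x/L)^{1/(1-\alpha)}$. Here $\zeta$ is a fixed smooth nonincreasing cutoff, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, chosen so that $\Xi$ is smooth. Then $\chi$ has integral $1$, is supported in $[L/4,L/2]$, and satisfies $\chi\le C\Xi^\alpha/L$. By Young's inequality,
$$\gamma\chi\mathcal K^\alpha\le CL^{-1-\alpha}(x\Xi\mathcal K)^\alpha\le x\Xi\mathcal K+CL^{-n-1}.$$
So $m'\ge-CL^{-n}$ while $\ell_j\ge L$.

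When $\ell_j=L$, concavity and Lemma 5 give $m\ge W_j/4\ge c\Phi(L)$. When $\ell_j=KL$, we have $m\le W_j\le C\Phi(KL)$. Hence, for a large fixed $K$ and all large $L$, passing from $L$ to $KL$ takes time at least $cL^n\Phi(L)$.

Summing over $L=K^i$ shows that $\ell_j$ cannot reach $K^i$ before time $cK^{i(n-\beta)}$ if $\alpha>\frac12$, or before time $ci^2$ if $\alpha=\frac12$. This gives both bounds.

*Case $\alpha=1$.* Given a large time $\bar\tau$, define $L$ by $R^2=2\gamma(1+\eta)\log\bar\tau$. It suffices to show $\ell_j(\bar\tau)\le(1+o(1))L$, so assume $\ell_j(\bar\tau)>L$. Let $\tau_1<\bar\tau$ be the last time with $\ell_j=L$. Then $\tau_1\to\infty$ as $\bar\tau\to\infty$.

Take $\Xi=e^{-x^2/2\gamma}-e^{-R^2/2\gamma}$. Since $\int_0^R\mathcal K=o(1)$, (17) gives $m'\ge-Le^{-R^2/2\gamma}$ on $[\tau_1,\bar\tau]$. Thus
$$m(\bar\tau)\ge m(\tau_1)-L\bar\tau^{-\eta}=m(\tau_1)-o(L^{-2}).\tag{18}$$

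The function $w(x)/x$ decreases. So at time $\tau_1$, for every $x\in(0,L)$,
$$|\Omega_j|\le xW_j+\frac{w(x)L^2}{2x}.$$
That is, $w(x)\ge2xL^{-2}(|\Omega_j|-xW_j)$. Put $I=\int_0^\infty\gamma^{-1}x^2e^{-x^2/2\gamma}dx$. Lemma 5 gives
$$m(\tau_1)\ge(c_jI-o(1))L^{-2}.$$

At time $\bar\tau$, use $w\le w(0)+\delta_jx$. By Proposition 10, Lemma 7 applies at a scale $c\sqrt{\log\bar\tau}\asymp L$. It gives
$$m(\bar\tau)\le c_jI\,\ell_j(\bar\tau)^{-2}+o(L^{-2}).$$
With (18), this proves $\ell_j(\bar\tau)\le(1+o(1))L$. Let $\eta\to0$. ∎

## 7. From cap lengths to curvature

Let $\ell^*(\tau)$ be the largest cap length over all collapsed intervals. By (4) and Lemma 6, $U\le C$ at every point that is not interior to the boundary arc of a cap.

Fix $\theta$ and $t$. Until the first time $t'\ge t$ at which $\Gamma(\theta,t')$ lies on a cap, the time integral of $v$ is at most $Cr$. If there is such a time, the remaining integral is at most $h(\theta,t')\le2r\ell^*$, where $h$ is measured from the corresponding singular point. Hence
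$$\int_t^Tv(\theta,t')\,dt'\le Cr\ell^*.\tag{19}$$

**Lemma 12.** *For $\alpha\ge\frac12$, we have $c\,\Phi(\ell^*)^{-\alpha}\le U_{\max}\le C\ell^*$.*

*Proof.* The lower bound is contained in Lemma 5.

For the upper bound, fix a late time $t_1$ and put $s=T-t_1$. Let $\bar h$ and $\bar\rho$ be the means of $h$ and $\rho$ over $[t_1,t_1+s/2]$. For $t\in[t_1-s,t_1]$ put $\psi=h-\bar h$. Then
$$\psi_t=-v,\qquad\psi\ge\frac12\int_{t_1}^{t_1+s/4}v\,dt>0 .$$
So Jensen's inequality gives $\bar\rho\ge c(s/\psi)^\beta$.

By (19) and Proposition 11, $\psi\le s^{1/(1+\alpha)-o(1)}$. Thus $(s/\psi)^\beta\ge s^{1/(1+\alpha)+o(1)}$, which is much larger than $\mu=O(s)$. Consequently
$$\psi_{\theta\theta}+\psi=\varphi v^{-\beta}+\mu-\bar\rho\le\varphi v^{-\beta}-c(s/\psi)^\beta .$$

At a spatial maximum of $f=v/\psi$ we have $v_{\theta\theta}+v\le f(\psi_{\theta\theta}+\psi)$. By (2),
$$f_t\le f^2\big(1+\alpha-c(sf)^\beta\big)$$
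there. Hence $f_{\max}'\le-f_{\max}^2$ whenever $sf_{\max}\ge C$, and so $f\le C/s$ at time $t_1$. By (19), $v(\cdot,t_1)\le Cr\ell^*/s$. This is the upper bound. ∎

**Proof of (b) and (c).** Recall that $H=U_{\max}^p/(1+\alpha)$ and $\tau\sim\mathcal L/(1+\alpha)$.

For $\frac12<\alpha<1$, Lemma 12 and Propositions 10 and 11 give $U_{\max}\asymp\ell^*\asymp\tau^{1/(n-\beta)}$. By (1), this is (b).

For $\alpha=\frac12$ they give $\log U_{\max}\asymp\log\ell^*\asymp\sqrt\tau$. This is (c). ∎

**Proof of (a).** Let $\alpha=1$. By Propositions 10 and 11, it suffices to prove $U_{\max}\sim\ell^*$.

All cap lengths are now known to be $\asymp\sqrt{\log\tau}$. So Lemma 7(ii) and (iii) give $\ell_j(\tau')/\ell_j(\tau)\to1$, uniformly for $|\tau'-\tau|\le1$. Fix $\eta\in(0,1)$. Since $\ell_j'=\ell_j-U(\vartheta_j-\frac\pi2)$,
$$\text{the means of }U(\vartheta_j-\tfrac\pi2,\cdot)\text{ over }[\tau-\eta,\tau]\text{ and }[\tau,\tau+\eta]\text{ are }(1+o(1))\ell_j(\tau).\tag{20}$$

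By Lemma 12, $\int^Tv_{\max}\,dt<\infty$. Let $\tilde v$ solve the linear equation
$$\tilde v_t=A(\tilde v_{\theta\theta}+\tilde v),\qquad\tilde v(\cdot,t_0)=v(\cdot,t_0),$$
with $A$ as in (2). Since $0\le\lambda A\le Cv_{\max}v$, the maximum principle gives $e^{-C\int_{t_0}^tv_{\max}}\,\tilde v\le v\le\tilde v$. Choose $t_0$ so late that $(1-\eta)\tilde v\le v\le\tilde v$.

We use the Sturm theorem [3]. Consider a solution of a linear parabolic equation with smooth coefficients on a bounded interval, which does not vanish at the endpoints. Its number of zeros is finite after the initial time and nonincreasing. The number drops strictly across any time at which there is a multiple zero.

Let $t$ be so late that $K=\max\tilde v(\cdot,t)=\tilde v(\theta_0,t)$ satisfies $K^2>\max(v^2+v_\theta^2)(\cdot,t_0)$. Consider
$$\tilde v-K\cos(\theta-\theta_0)\qquad\text{on }|\theta-\theta_0|\le\pi/2 .$$
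It solves the same linear equation and is positive at the endpoints. At any zero at time $t_0$ we have $K|\sin(\theta-\theta_0)|>|\tilde v_\theta|$. So at that time there is at most one zero on each side of $\theta_0$, and these zeros are simple.

At time $t$ there is a multiple zero, so fewer than two zeros remain afterwards. The function is therefore nonnegative from time $t$ on. Hence
$$v(\theta,t')\ge(1-\eta)\,v_{\max}(t)\cos(\theta-\theta_0)\qquad\text{for }t'\ge t,\ |\theta-\theta_0|\le\tfrac\pi2.\tag{21}$$

Now $U_{\max}\to\infty$, whereas $U\le C$ off the interiors of the cap arcs. By (21) with $t'=t$, an interval of length $\pi-o(1)$ centred at $\theta_0$ lies in a single cap arc. So $\theta_0$ is within $o(1)$ of a tip angle. Averaging (21) at that tip over $[\tau,\tau+\eta]$ and using (20) gives
$$(1-\eta)e^{-\eta}U_{\max}(\tau)\le(1+o(1))\ell^*(\tau).$$

Also, (21) gives $U_{\max}(\tau)\ge(1-\eta)e^{-\eta}U_{\max}(\tau')$ for $\tau'\in[\tau-\eta,\tau]$. Averaging over $\tau'$ and using (20),
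$$U_{\max}(\tau)\ge\big((1-\eta)e^{-\eta}-o(1)\big)\ell^*(\tau).$$
Let $\eta\to0$. Then $U_{\max}\sim\ell^*$, so $H\sim(\ell^*)^2/2$. Since $\log\tau\sim\log\mathcal L$, Propositions 10 and 11 give (a). ∎
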